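\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\BF}{B_{\mathrm{BF}}}
\newcommand{\Int}{{\textstyle \int}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp comparison of upper derivatives]{Sharp comparison of upper derivatives with respect to a translation invariant density basis and its Busemann--Feller extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a translation invariant density basis in $\bR^n$ whose sets satisfy $|\conv R|\le C|R|$, and let $\BF$ be its Busemann--Feller extension. We prove that for every non-negative integrable $f$,
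$$\overline D_{\BF}(\Int f,\cdot)-f\le 2^nC\,\big(\overline D_B(\Int f,\cdot)-f\big)\quad\text{a.e.}$$
For all $n\ge2$ and $C\ge1$ the constant is optimal, and there is no other non-trivial relation between the two sides. This sharpens a theorem of Oniani and extends it to non-convex bases. We also find the optimal constant for each convex shape, treat bases with $|R+R|\le\sigma|R|$, and show that the density hypothesis cannot be dropped even for homothety invariant convex bases.

\medskip
\noindent\textbf{Key words:} Differentiation of integrals, density basis, Busemann--Feller extension, fractional illumination.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification}: 28A15, 42B25.
\end{abstract}

\maketitle

\textbf{1. Definitions and notation.} Throughout, $n\ge2$ and $|E|$ is the outer Lebesgue measure of $E$. For a measurable set $R$ with $0<|R|<\infty$ we write $\av fR=|R|^{-1}\int_Rf$, and $\mu_R$ is the uniform probability measure on $R$. Sums of sets are Minkowski sums, and $\tau R=\{\tau x:x\in R\}$.

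A \emph{basis} $B$ assigns to each $x\in\bR^n$ a family $B(x)$ of bounded measurable sets of positive measure containing $x$, among which there are sets of arbitrarily small diameter. The \emph{upper and lower derivatives} $\overline D_B(\int f,x)$ and $\underline D_B(\int f,x)$ are the upper and lower limits of $\av fR$ as $R\in B(x)$, $\diam R\to0$. If both equal $f(x)$ a.e., then $B$ \emph{differentiates} $\int f$. We put
\begin{align*}
\Delta_Bf(x)&=\overline D_B(\Int f,x)-f(x),\\
M^r_Bf(x)&=\sup\{\av{|f|}R: R\in B(x),\ \diam R<r\},
\end{align*}
and $M_B=M_B^\infty$. The \emph{spread} of $B$ is $\overline B=\bigcup_xB(x)$. A basis $B$ is said to be:
\begin{itemize}
\item \emph{translation invariant} if $B(x)=\{x+R:R\in B(0)\}$ for all $x$;
\item \emph{homothety invariant} if, in addition, $\tau R\in B(0)$ whenever $R\in B(0)$ and $\tau>0$;
\item a \emph{density basis} if it differentiates $\int\chi_E$ for all bounded measurable $E$;
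\item \emph{convex} if all sets in $\overline B$ are convex;
\item \emph{$C$-almost convex} if $|\conv R|\le C|R|$ for all $R\in\overline B$.
\end{itemize}
Convex bases are $1$-almost convex. For $C>1$ the sets of a $C$-almost convex basis may be nowhere dense.

The \emph{Busemann--Feller extension} $\BF$ and the \emph{convex extension} $\widehat B$ are given by
\begin{align*}
\BF(x)&=\{R\in\overline B:x\in R\},\\
\widehat B(x)&=\{\conv R:R\in\overline B,\ x\in\conv R\}.
\end{align*}
We say that $B$ \emph{realizes} a pair of measurable functions $u,v:\bR^n\to[0,\infty]$ if $\Delta_Bf=u$ and $\Delta_{\BF}f=v$ a.e.\ for some non-negative $f\in L(\bR^n)$.

\begin{remark}
Let $B$ be a translation invariant density basis, $0\le f\in L(\bR^n)$, and $f^{[k]}=f\chi_{\{f>k\}}$. Density bases differentiate the integrals of bounded functions [1, Chapter III]. Hence
\begin{equation}\label{trunc}
\Delta_Bf(x)=\overline D_B(\Int f^{[k]},x)\quad\text{for a.e. }x\in\{f\le k\},
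\end{equation}
and $\underline D_B(\int f,\cdot)\ge f$ a.e. If $R_j\in B(0)$ and $\diam R_j\to0$, then $\av f{\cdot+R_j}\to f$ in $L(\bR^n)$, and so a.e.\ along a subsequence. Thus $\underline D_B(\int f,\cdot)=f$ a.e., and $\Delta_Bf$ measures the whole failure of differentiability.
\end{remark}

\medskip

\textbf{2. Results.} The main result of Oniani [2] can be stated as follows.

\medskip

\textbf{Theorem A.} \emph{Let $B$ be a translation invariant convex density basis. Then $\BF$ is a density basis, and for $0\le f\in L(\bR^n)$ the quantities $\Delta_Bf$ and $\Delta_{\BF}f$ are, at almost every point, both zero, both positive and finite, or both infinite.}

\medskip

The middle case does occur [3]. For other equivalence theorems concerning non-negative functions see [5] and [6, Section 3.4]. The proof in [2] rests on a comparison of maximal operators and yields $\Delta_{\BF}f\le c\,\Delta_Bf$ with an unspecified constant $c$. An example of Hagelstein and Parissis [7] shows that convexity cannot simply be omitted. Two later notes [8], [9] also concern the limits of Theorem A. I have not had access to their full texts, and I claim no novelty for the bare facts that some hypothesis on the shapes is needed and that the two upper derivatives may differ.

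Our first two theorems determine the relation between the upper derivatives exactly, for a wider class of bases.

\begin{theorem}
Let $B$ be a translation invariant $C$-almost convex density basis. Then $\BF$ and $\widehat B$ are density bases, and for every non-negative $f\in L(\bR^n)$,
$$
\Delta_Bf\le\Delta_{\BF}f\le C\,\Delta_{\widehat B}f\le 2^nC\,\Delta_Bf\quad\text{a.e.}
$$
In particular, the three bases differentiate the integrals of the same non-negative functions. If $B$ is convex, then $\Delta_Bf\le\Delta_{\BF}f\le2^n\Delta_Bf$ a.e.
\end{theorem}

\begin{theorem}
For every $C\ge1$ there is a translation invariant $C$-almost convex density basis which realizes every pair $u,v$ with $u\le v\le2^nCu$. For $C=1$ it can be taken to consist of centred intervals.
\end{theorem}

The constant can also be found for each convex shape. For a convex body $K$ define $\kappa(K)$ by
$$
1/\kappa(K)=\inf_\mu\ \sup_{t\in\bR^n}\mu(t+\inter K),
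$$
where $\mu$ runs over the Borel probability measures on $K$.

\begin{theorem}
If $B$ is a translation invariant density basis consisting of affine images of a convex body $K$, then $\Delta_{\BF}f\le\kappa(K)\Delta_Bf$ a.e.\ for every non-negative $f\in L(\bR^n)$. Some basis of this kind realizes every pair $u,v$ with $u\le v\le\kappa(K)u$.
\end{theorem}

\begin{remark}
By the minimax theorem, $\kappa(K)$ is the fractional illumination number of Nasz\'odi [10]; see also [11]. It equals $2$ for smooth bodies, $n+1$ for simplices and $2^n$ for parallelepipeds. Nasz\'odi's conjecture that it never exceeds $2^n$ was recently proved by Gorodzha [12], whose energy estimate we use in Lemma 3.
\end{remark}

The density hypothesis in Theorems A and 1 cannot be removed.

\begin{theorem}
There are a homothety invariant convex basis $B$ and a non-negative $f\in L(\bR^n)$ such that $B$ differentiates $\int f$, while $\overline D_{\BF}(\int f,\cdot)=\infty$ a.e.
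\end{theorem}

The sets of a $C$-almost convex basis satisfy $|R+R|\le2^nC|R|$. Under a condition of this weaker kind, the conclusion of Theorem A can be tested on characteristic functions.

\begin{theorem}
Let $B$ be a translation invariant density basis with $|R+R|\le\sigma|R|$ for all $R\in\overline B$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\BF$ is a density basis;
\item[(b)] $B$ and $\BF$ differentiate the integrals of the same non-negative functions;
\item[(c)] $\Delta_{\BF}f\le\sigma\Delta_Bf$ a.e.\ for every non-negative $f\in L(\bR^n)$.
\end{enumerate}
\end{theorem}

Here $\sigma\ge2^n$ by the Brunn--Minkowski inequality, and Theorem 2 shows that the constant in (c) is optimal for each such $\sigma$. Without the condition on $R+R$, no comparison remains.

\begin{theorem}
There is a translation invariant basis $B$ such that $\BF$ is a density basis and $B$ realizes every pair $u\le v$, in particular $u=0$, $v=\infty$.
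\end{theorem}

\medskip

\textbf{3. Proof of Theorem 1.} By a \emph{system} we mean a family $(\mathcal M_r)_{r>0}$, increasing in $r$, of non-empty sets of absolutely continuous probability measures on $\bR^n$. For a measurable set $A$ the function
$$
\mathcal M_rA(x)=\sup_{\mu\in\mathcal M_r}\mu(A-x)
$$
is lower semicontinuous. We speak of a \emph{density system} if, for every measurable $A$, we have $\lim_{r\to0}\mathcal M_rA(x)=0$ for a.e.\ $x\notin A$. Considering a set and its complement, we see that a translation invariant basis $B$ is a density basis if and only if
$$
\mathcal M_r=\{\mu_R:R\in B(0),\ \diam R<r\}
$$
is a density system.

Dilated and reflected bases were used in [2], and an analogue of the second part of the next lemma for Cartesian products is proved in [13].

\begin{lemma}
The image of a density system under $x\mapsto\tau x$, $\tau\neq0$, is a density system. If $(\mathcal M_r)$ and $(\mathcal N_r)$ are density systems, then so is $\{\mu*\nu:\mu\in\mathcal M_r,\ \nu\in\mathcal N_r\}$.
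\end{lemma}

\begin{proof}
The first assertion is a change of variables. For the second, fix $A$ and $\eps>0$ and put $A_k=\{\mathcal N_{1/k}A>\eps\}$. If $r\le1/k$, $\mu\in\mathcal M_r$ and $\nu\in\mathcal N_r$, then
$$
(\mu*\nu)(A-x)=\int\nu(A-x-y)\,d\mu(y)\le\eps+\mathcal M_rA_k(x).
$$
The last term tends to $0$ with $r$ for a.e.\ $x\notin A_k$, and a.e.\ $x\notin A$ lies outside some $A_k$. It remains to let $\eps\to0$ along a sequence.
\end{proof}

\begin{lemma}
Let $B$ be as in Theorem 1, and put $W_R=2(\conv R-\conv R)$. For every measurable $A$ and a.e.\ $x\notin A$,
$$
|A\cap(x+W_R)|/|R|\to0\quad\text{as }R\in B(0),\ \diam R\to0.
$$
\end{lemma}

\begin{proof}
For a number $L=L(n,C)$ to be chosen, put
$$
\nu_R=\frac1{2L}\int_{-L}^L\mu_{\tau R}\,d\tau .
$$
The function $\sup\{\mu_{\tau R}(A-x):R\in B(0),\ \diam R<r\}$ is lower semicontinuous in $(\tau,x)$ for $\tau\ne0$. By Lemma 1, for each $\tau\neq 0$ it tends to $0$ with $r$ at a.e.\ $x\notin A$. By Fubini's theorem and bounded convergence, the measures $\nu_R$ form a density system. Hence so do their $n$-fold convolution powers $\nu_R^{*n}$. It therefore suffices to show that
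\begin{equation}\label{dom}
\text{the density of }\nu_R^{*n}\text{ is at least }c(n,C)/|R|\text{ a.e.\ on }W_R .
\end{equation}

This statement is invariant under invertible linear maps. Choose $n$ vectors in the closure of $R$ whose determinant has the largest absolute value, and map them to the standard basis. By maximality we now have $R\subset[-1,1]^n$, so $W_R\subset[-4,4]^n$. Since $0\in R$, we have $|\conv R|\ge1/n!$, and hence $|R|\ge1/(Cn!)$.

The measure $\nu_R^{*n}$ is the law of $X\xi$, where the columns of the matrix $X$ are uniform on $R$, the vector $\xi$ is uniform on $[-L,L]^n$, and all these are independent. The law of $X$ has density at most $(Cn!)^n$ on $[-1,1]^{n^2}$. So there is $\delta=\delta(n,C)>0$ such that $|\det X|\ge\delta$ with probability at least $1/2$.

For such $X$ the entries of $X^{-1}$ are at most $(n-1)!/\delta$ in absolute value. Taking $L=4\,n!/\delta$, we get $X[-L,L]^n\supset[-4,4]^n$. As $|\det X|\le n!$, the conditional density of $X\xi$ on $[-4,4]^n$ is at least $(2L)^{-n}/n!$. Together with the lower bound for $|R|$, this gives \eqref{dom}.
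\end{proof}

The $L^2$ estimate in the following proof is due to Gorodzha [12, Proposition 1].

\begin{lemma}
Let $R$ and $S$ be bounded measurable sets of positive measure, and let $\mu$ be an absolutely continuous probability measure on $S$. For every $\beta>0$,
$$
|\{t:\mu(t+R)>\beta\}|\ge\Big(\frac{|R|}{|S+R|}-\beta\Big)|R|.
$$
\end{lemma}

\begin{proof}
Put $h(t)=\mu(t+R)$ and $\tilde h(t)=\mu(t-R)$. Both have integral $|R|$. The map $t\mapsto a+b-t$ takes $(a-R)\cap(b-R)$ onto $(a+R)\cap(b+R)$. Integrating the measures of these sets against $d\mu(a)\,d\mu(b)$ gives $\int h^2=\int\tilde h^2$. Since $\tilde h$ vanishes outside $S+R$ and $h\le1$, the Cauchy--Schwarz inequality gives
$$
\frac{|R|^2}{|S+R|}\le\int\tilde h^2=\int h^2\le\beta|R|+|\{h>\beta\}|.
$$
\end{proof}

\begin{lemma}
Let $B$, $B'$ be translation invariant density bases and $c>0$. Suppose that for all non-negative $g\in L(\bR^n)$ and all $\lambda,r>0$ we have $\overline D_{B'}(\int g,\cdot)\le c\lambda$ a.e.\ outside $\{M_B^rg>\lambda\}$. Then $\Delta_{B'}f\le c\,\Delta_Bf$ a.e.\ for all non-negative $f\in L(\bR^n)$.
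\end{lemma}

\begin{proof}
Taking all rational $\lambda$ and $r$, we get $\overline D_{B'}(\int g,\cdot)\le c\overline D_B(\int g,\cdot)$ a.e. As in [2], we apply this to $g=f^{[k]}$, $k=1,2,\dots$, and use \eqref{trunc}.
\end{proof}

We can now prove Theorem 1. Every set of $\BF(0)$ or $\widehat B(0)$ is a translate of $R$ or of $\conv R$, for some $R\in B(0)$, and lies in $W_R$. So both bases are density bases by Lemma 2. The first inequality of the theorem is trivial. The second follows from \eqref{trunc}, because $\av gR\le C\av g{\conv R}$ for $g\ge0$.

For the third it suffices to verify the hypothesis of Lemma 4 for $B'=\widehat B$ and any $c>2^n$. Put $A=\{M_B^rg>\lambda\}$. Let $R\in B(0)$, $\diam R<r$, $K=\conv R$, and suppose that
\begin{equation}\label{big}
x\in y+K,\qquad\av g{y+K}>c\lambda .
\end{equation}
Let $\mu$ be the probability measure on $K$ with density proportional to $g(y+\cdot)$, and put
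$$
P=\Big\{t:\mu(t+R)>\frac{|R|}{c|K|}\Big\}.
$$
Since $K+R\subset2K$, Lemma 3 gives
\begin{equation}\label{P}
|P|\ge C^{-1}(2^{-n}-c^{-1})|R|.
\end{equation}
For $t\in P$ we have $\av g{y+t+R}>\lambda$, so $y+P\subset A$. Moreover, $P\subset K-K$ and $y-x\in-K\subset K-K$. Hence
$$
|A\cap(x+W_R)|\ge|P|.
$$
By \eqref{P} and Lemma 2, for a.e.\ $x\notin A$ the relations \eqref{big} are impossible once $\diam R$ is small. Thus $\overline D_{\widehat B}(\int g,x)\le c\lambda$, and Theorem 1 follows.

\medskip

\textbf{4. Proofs of Theorems 2 and 3.} By a \emph{body} we mean a finite union $K$ of convex bodies with $0\in K$. A \emph{diagonal image} of $K$ is its image under a diagonal matrix with positive diagonal entries. We call $K$ \emph{$(\alpha,\eps)$-rigid} if some Borel probability measure $\mu$ on $K$ satisfies
\begin{equation}\label{rigid}
|\{t:\mu(t+K)\ge\alpha\}|<\eps|K|.
\end{equation}

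In \eqref{rigid} we may take $\mu$ uniform on a finite set $F\subset\inter K$ whose points have distinct first coordinates and distinct second coordinates. Indeed, any $\mu$ is a weak limit of such measures $\mu_k$, and $\limsup\mu_k(t+K)\le\mu(t+K)$ for all $t$. By Fatou's lemma on the bounded set $K-K$, \eqref{rigid} holds for $\mu_k$ when $k$ is large.

For a finite family $\mathcal R$ of bodies put
$$
M_{\mathcal R}g(x)=\max_{R\in\mathcal R}\av g{x+R},\qquad
M^*_{\mathcal R}g(x)=\max_{R\in\mathcal R}\ \sup_{y\in x-R}\av g{y+R}.
$$
The next construction combines Bohr's classical staircase of rectangles with a sumset and random translations.

\begin{lemma}
Let $K$ be an $(\alpha,\eps^2)$-rigid body, $0<\eps<1$ and $d>0$. Choose one of the conditions
$$
\mathrm{(I)}\ \ M_{\mathcal R}g=M^*_{\mathcal R}g=1,\qquad\quad
\mathrm{(II)}\ \ M_{\mathcal R}g\le\alpha,\ \ M^*_{\mathcal R}g=1.
$$
There are a finite family $\mathcal R$ of diagonal images of $K$ of diameter less than $d$, a number $\ell\in(0,d)$, and a continuous $\ell\bZ^n$-periodic function $g\ge0$ with mean value less than $\eps$, such that the chosen condition holds outside an $\ell\bZ^n$-periodic set of density less than $5\eps$.
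\end{lemma}

\begin{proof}
We may ignore $d$, since a homothety can be applied at the end. In case (I) choose $a\in\inter K$ and put
$$
F=\{a\},\qquad p=1,\qquad Y=a-\inter K,\qquad Z=\emptyset.
$$
In case (II) take $F$ as above and put
$$
p=\#F,\qquad Y=K,\qquad Z=\{t:\#(F\cap(t+K))\ge\alpha p\}.
$$
In both cases $|Y|=|K|$ and $|Z|<\eps^2|K|$. Fix an integer $N$ with
\begin{equation}\label{N}
\frac{4p^2|K-K|^2}{\eps^2N|K|^2}<\eps .
\end{equation}
For a large $\Lambda$ and $1\le j\le N$ let $T_j=\operatorname{diag}(\Lambda^j,\Lambda^{-j},1,\dots,1)$, and put
$$
\mathcal R=\{T_1K,\dots,T_NK\},\qquad S=\sum_iT_iF,\qquad S_j=\sum_{i\ne j}T_iF.
$$

Let $(a_i)_{i\ne j}$ and $(a_i')_{i\neq j}$ be different tuples of points of $F$. One of the first two coordinates of $T_j^{-1}\sum_{i\ne j}T_i(a_i-a_i')$ contains a positive power of $\Lambda$ with a non-zero coefficient. So for large $\Lambda$ all these vectors are longer than $2\diam K$. Consequently, for each $j$ the set $S$ is the disjoint union of $p^{N-1}$ \emph{$j$-clusters} $s+T_jF$, $s\in S_j$. A translate of $T_jK$ meets at most one $j$-cluster, and this remains true if the clusters are slightly thickened.

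Put
$$
U=\bigcup_j(S_j+T_jY),\qquad V=\bigcup_j(S_j+T_jZ),\qquad H=Np^{N-1}|K|.
$$
Then $|V|\le\eps^2H$. For fixed $j$ the sets $s+T_jY$, $s\in S_j$, are disjoint. For $i\ne j$, translates of $T_iY$ and $T_jY$ intersect in measure at most $(\diam K)^n/\Lambda$. Hence $|U|\ge H/2$ for all large $\Lambda$. Fix such a $\Lambda$.

Let $\ell$ be much larger than the diameters of all these sets, and so large that $J=\lceil\ell^n/(\eps H)\rceil\le2\ell^n/(\eps H)$. Choose $J$ independent uniform points of $[0,\ell)^n$, and let $\Pi$ be the $\ell\bZ^n$-periodic set they generate. Call $x$ \emph{good} if:
\begin{enumerate}
\item[(i)] $x\in\Pi+U$;
\item[(ii)] $x\notin\Pi+V$;
\item[(iii)] for each $j$, the set $x+T_j(K-K)$ meets $z+S$ for at most one $z\in\Pi$.
\end{enumerate}
For fixed $x$, condition (i) fails with probability at most $e^{-J|U|/\ell^n}\le e^{-1/(2\eps)}<\eps$. Condition (ii) fails with probability at most $J|V|/\ell^n\le2\eps$. Condition (iii) fails with probability at most $N(Jp^N|K-K|/\ell^n)^2$, which is less than $\eps$ by \eqref{N}. So we can fix $\Pi$ for which the points that are not good have density less than $4\eps$.

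Let $\phi_\tau\ge0$ be continuous, with integral $1$ and support in the ball $\{|x|\le\tau\}$. Put
$$
g=\frac{|K|}p\sum_{z\in\Pi}\sum_{s\in S}\phi_\tau(\cdot-z-s).
$$
The mean value of $g$ is $Jp^{N-1}|K|/\ell^n\le2/(\eps N)<\eps$. Each translated $j$-cluster carries the mass $|K|=|T_jK|$.

Let $x$ be good, and let $\tau$ be small, depending on $x$. A translate of $T_jK$ containing $x$ lies in the compact set $x+T_j(K-K)$. By (iii) it receives mass from at most one translated $j$-cluster, so $M^*_{\mathcal R}g(x)\le1$.

In case (I), condition (i) says that some $x+T_jK$ contains a point of $\Pi+S$ in its interior. Hence $M_{\mathcal R}g(x)\ge1$.

In case (II), condition (i) says that $x$ lies in a set $z+s+T_jK$, and the interior of this set contains the cluster $z+s+T_jF$. Hence $M^*_{\mathcal R}g(x)\ge1$. By (ii), each compact set $x+T_jK$ contains fewer than $\alpha p$ points of any translated $j$-cluster. Hence $M_{\mathcal R}g(x)\le\alpha$.

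Thus the chosen condition holds at every good point for all small $\tau$. For a sufficiently small fixed $\tau$ it therefore fails only on a set of density less than $5\eps$.
\end{proof}

\begin{lemma}
Let $K_m$ be an $(\alpha_m,4^{-m})$-rigid body for $m=1,2,\dots$. There is a translation invariant basis $B$, with $B(0)$ consisting of diagonal images of the $K_m$, which has the following properties. If $\alpha_m\to1/\kappa>0$, then $B$ realizes every pair with $u\le v\le\kappa u$. If $m\alpha_m\to0$, then $B$ realizes every pair with $u\le v$.
\end{lemma}

\begin{proof}
Let $\mathcal W_m$ be the class of $m$-Lipschitz functions $w:\bR^n\to[0,m]$ vanishing outside $[-m,m]^n$. Apply Lemma 5 successively to $K_m$, with $\eps=2^{-m}$ and $d=d_m$, choosing (I) for odd $m$ and (II) for even $m$. This gives families $\mathcal R_m$, functions $g_m$ and exceptional sets $X_m$. We take $d_m\le m^{-2}$ so small that for every $l<m$:
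\begin{itemize}
\item for all $w\in\mathcal W_l$, the oscillation of $wg_l$ on any set of diameter less than $d_m$ is at most $m^{-2}$;
\item for all $R\in\mathcal R_l$, the $\sqrt n\,d_m$-neighbourhood of $R$ has measure at most $2|R|$.
\end{itemize}
Covering by period cubes, we see from the second condition that the mean of $g_m$ over any translate of a set of $\mathcal R_l$, $l<m$, is at most $2^{1-m}$. Put $B(0)=\bigcup_m\mathcal R_m$.

Every measurable function with values in $[0,\infty]$ is an a.e.\ limit of non-negative Lipschitz functions with compact support. Starting with zeros and repeating terms as necessary, we find $w_m\in\mathcal W_m$ such that a.e.\ $w_m\to u$ along odd $m$ and $w_m\to v$ along even $m$. Put
$$
f=\sum_mw_mg_m.
$$
This function is integrable, because $\int w_mg_m\le m(2m+2)^n2^{-m}$.

By the Borel--Cantelli lemma, a.e.\ $x$ lies in only finitely many $X_m$. Fix such an $x$ with $f(x)<\infty$, and let $R\ni x$ be a translate of a set of $\mathcal R_m$, with $m$ large. The mean over $R$ of $\sum_{l<m}w_lg_l$ differs from its value at $x$ by at most $1/m$. The mean of $\sum_{l>m}w_lg_l$ is at most $\sum_{l>m}l2^{1-l}$. Also $|w_m-w_m(x)|\le1/m$ on $R$, and $\av{g_m}R\le1$. Therefore, uniformly in $R$,
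$$
\av fR=f(x)+w_m(x)\av{g_m}R+o(1)\qquad(m\to\infty).
$$
Since each $\mathcal R_m$ is finite, it follows that a.e.
$$
\Delta_{\BF}f=\limsup_m w_m=v,\qquad \Delta_Bf=\limsup_m w_m\,M_{\mathcal R_m}g_m .
$$
In the last expression the odd terms tend to $u$. The even terms are eventually at most $\alpha_mw_m$, whose upper limit along even $m$ is at most $u$ under either hypothesis. Hence $\Delta_Bf=u$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem 2]
For a large integer $q$ let $Q$ be the union of the $2^n$ closed cubes of side $1/q$ in the corners of $[0,1]^n$. Put
$$
G=\bigcup_{i=0}^{q-1}\Big[\frac iq,\frac{i+1/C}q\Big]\times[0,1]^{n-1},\qquad K=G\cup Q.
$$
Then $\conv K=[0,1]^n$ and $|K|\ge1/C$.

Suppose that every coordinate of $t\in[-1,1]^n$ is at distance more than $2/q$ from $\{-1,0,1\}$. Then $t+[0,1]^n$ meets only one cube of $Q$, and $t+Q$ does not meet $Q$. The set $t+G$ occupies at most the proportion $1/C$ of that cube. Hence $\mu_Q(t+K)\le1/(2^nC)$. The remaining $t\in[-1,1]^n$ form a set of measure $O(1/q)$, and $\mu_Q(t+K)=0$ for $t\notin[-1,1]^n$.

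Put $\alpha_m=1/(2^nC)+1/m$. For large $q=q_m$ we obtain an $(\alpha_m,4^{-m})$-rigid body $K_m$, and Lemma 6 provides a basis which realizes the required pairs. The convex hull of each of its sets $R$ is an interval of measure at most $C|R|$. So it is a density basis by the strong density theorem [1]. If $C=1$, then $K_m$ is a cube, which we may translate so that its centre is the origin.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Let $c>\kappa(K)$. For each probability measure $\mu$ on $K$, the set $\{t:\mu(t+\inter K)>1/c\}$ is open and non-empty. By Fatou's lemma its measure is a weakly lower semicontinuous function of $\mu$. By weak compactness this measure is at least $\delta|K|$, where $\delta>0$ does not depend on $\mu$. The same $\delta$ serves for all affine images of $K$. Thus in the proof of Theorem 1 we can replace \eqref{P} by $|P|\ge\delta|R|$. This gives $\Delta_{\BF}f\le c\,\Delta_Bf$ a.e., and we let $c\to\kappa(K)$.

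For the converse, translate $K$ so that $0\in K$ and put $\alpha_m=1/\kappa(K)+1/m$. Choose $\mu$ with $\mu(t+\inter K)<\alpha_m$ for all $t$. By Fubini's theorem $\mu(t+\partial K)=0$ for a.e.\ $t$, so $K$ is $(\alpha_m,4^{-m})$-rigid. Apply Lemma 6 with $K_m=K$. As $K$ lies in a fixed cube, the strong density theorem again shows that we obtain a density basis.
\end{proof}

\medskip

\textbf{5. Proof of Theorem 4.} First let $n=2$, and write points as $z=(x,y)$. Let $B(z)$ consist of the triangles
$$
z+\{(st,t):s\in J,\ 0\le t\le h\},
$$
where $h>0$ is the \emph{height} and $J\subset[-1,1]$ is a non-degenerate closed interval. This basis is convex and homothety invariant. Integration in the coordinates $(s,t)$ shows that $M_Bg\le2\Gamma g$ for Borel functions $g\ge0$, where
$$
\Gamma g(z)=\sup_{|s|\le1,\ h>0}\frac1h\int_0^hg(z+(st,t))\,dt.
$$

We use the following form of Nikodym's theorem; see Falconer [14].

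\medskip

\textbf{Theorem B.} \emph{There is a null set $\Omega\subset\bR^2$ such that almost every $z\in\bR^2$ lies on a line $l$ with $l\setminus\{z\}\subset\Omega$.}

\medskip

A \emph{strip} with parameters $a,b\in\bR$ and $r>0$ is the set $\{0\le x-a-by\le r\}$. We call $b$ its \emph{slope}.

\begin{lemma}
For all $\eta>0$ and $H\ge1$ there is a finite union $\Sigma$ of strips with slopes in $[-1/2,1/2]$ such that
$$
|[0,1]^2\setminus\Sigma|<\eta,\qquad|\Sigma\cap\{-H\le y\le0\}|<\eta.
$$
\end{lemma}

\begin{proof}
Take an open set $G\supset\Omega$ with $|G|<\eta$. By Fubini's theorem, the line in Theorem B is non-horizontal for a.e.\ $z$. By compactness, a.e.\ $z\in(0,1)^2$ is therefore an interior point of a strip whose part in $\{-H\le y\le0\}$ lies in $G$. Countably many of these strips cover almost all of the square, so a finite union of them satisfies both inequalities.

Now replace this union by the union of its images under the maps $(x,y)\mapsto((x+k)/m,y)$, $0\le k<m$. Both inequalities are preserved, and the slopes are divided by $m$.
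\end{proof}

\begin{lemma}
For all $\eta>0$ and $H\ge1$ there are finite unions of parallelograms $E\subset V$ with the following properties: $|V|<\eta$; $\Gamma\chi_E<\eta$ on $\{y\ge-H\}\setminus V$; and every point of $[0,1]^2$, outside a set of measure at most $2\eta$, lies in a triangle $R\in\overline B$ of height $2$ with $|E\cap R|\ge|R|/4$.
\end{lemma}

\begin{proof}
Let $\Sigma=\bigcup_{i=1}^I\Sigma_i$ be given by Lemma 7, where the strip $\Sigma_i$ has parameters $a_i,b_i,r_i$. Write $\Sigma_i^\gamma=\Sigma_i+[-\gamma,\gamma]\times\{0\}$, and choose $\gamma>0$ so that
$$
V=\bigcup_i\Sigma_i^{2\gamma}\cap\{-H\le y\le0\}
$$
has measure less than $\eta$. Choose $\eta'>0$ with $\eta'\sum r_i<\eta$ and $2I\eta'/\gamma<\eta$. Let $\Sigma'$ be given by Lemma 7 for $\eta'$, and put $E'=\Sigma'\cap\{-1\le y\le0\}$. For a large integer $m$ define
\begin{gather*}
\Phi_{ik}(x,y)=\big(a_i+b_iy+r_i(x+k)/m,\ y\big)\qquad(0\le k<m),\\
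E_i=\bigcup_k\Phi_{ik}(E'),\qquad E=\bigcup_iE_i.
\end{gather*}
For large $m$ we have $E_i\subset\Sigma_i^\gamma$, so $E\subset V$, and the strips composing the sets $\Phi_{ik}(\Sigma')$ have slopes in $(-1,1)$.

The parallelograms $\Phi_{ik}([0,1]^2)$ cover $\Sigma\cap\{0\le y\le1\}$. Hence these strips cover $[0,1]^2$ up to a set of measure at most $\eta+\eta'\sum r_i<2\eta$. A point of the square which is interior to one of the strips lies in a thin triangle $R\in\overline B$ contained in that strip, with apex on $y=-1$ and base on $y=1$. The part of $R$ below $y=0$ lies in $E$ and has area $|R|/4$.

It remains to estimate $\Gamma\chi_E$. Since $E'$ is compact and $|E'|<\eta'$, there is a continuous $\psi\ge0$ on $\bR\times[-1,0]$, of period $1$ in $x$, such that $\psi\ge1$ on $E'$ and $\int_{-1}^0\int_0^1\psi\,dx\,dy<\eta'$. Splitting $[-1,0]$ into intervals of length $1/|\omega|$ and using uniform continuity, we see that
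$$
\int_{-1}^0\psi(\xi+\omega y,y)\,dy\to\int_{-1}^0\int_0^1\psi\,dx\,dy\qquad(|\omega|\to\infty)
$$
uniformly in $\xi$. Take $\xi=m(a-a_i)/r_i$ and $\omega=m(s-b_i)/r_i$. For large $m$ we obtain
\begin{equation}\label{line}
|\{y:(a+sy,y)\in E_i\}|<\eta'\quad\text{whenever }a\in\bR,\ |s-b_i|\ge\gamma/H.
\end{equation}

Let $z=(x,y)\notin V$. If $y>0$, then $\Gamma\chi_E(z)=0$. Let $-H\le y\le0$, and suppose that $z+(st,t)\in E_i$ for some $|s|\le1$ and $t\in[0,h]$. Since $z\notin\Sigma_i^{2\gamma}$ and $E_i\subset\Sigma_i^\gamma$, we have $|s-b_i|t\ge\gamma$. As $t\le H$ and $|s-b_i|\le2$, it follows that $|s-b_i|\ge\gamma/H$ and $h\ge\gamma/2$. Now \eqref{line} gives $\Gamma\chi_E(z)\le2I\eta'/\gamma<\eta$.
\end{proof}

Let $Q_1,Q_2,\dots$ be all the dyadic squares of side at most $1$. Apply Lemma 8 with $\eta=2^{-k}$, and transfer the result by the homothety taking $[0,1]^2$ onto $Q_k$. Choose $H$ so large that the image of $\{y\ge-H\}$ contains $\{y\ge-k\}$. We obtain sets $E_k\subset V_k$ with $|V_k|<2^{-k}$. Put
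$$
f=\sum_kk\chi_{E_k}\in L(\bR^2).
$$

Almost every $z$ lies on none of the boundaries $\partial E_k$ and in only finitely many $V_k$. Each partial sum of the series is constant near such a point. For large $j$, the tail $\sum_{k\ge j}k\chi_{E_k}$ vanishes at $z$, and its maximal function $M_B$ at $z$ is at most $2\sum_{k\ge j}k2^{-k}$. Hence $B$ differentiates $\int f$.

Almost every $z$ also lies in only finitely many of the exceptional subsets of the squares $Q_k$. For every large $k$ with $z\in Q_k$ there is then a triangle in $\BF(z)$, of height twice the side of $Q_k$, on which the mean of $f$ is at least $k/4$. Hence $\overline D_{\BF}(\int f,z)=\infty$.

For $n>2$, assign to $(z,z')\in\bR^2\times\bR^{n-2}$ the sets $R\times(z'+[0,h]^{n-2})$, where $R\in B(z)$ has height $h$, and use the function $f(z)e^{-|z'|^2}$. Its means factorize, and Theorem 4 follows.

\medskip

\textbf{6. Proofs of Theorems 5 and 6.}

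\begin{proof}[Proof of Theorem 5]
Each of (b) and (c), applied to characteristic functions, implies (a). By Remark 1, (a) and (c) together imply (b). So we assume (a) and prove (c). It suffices to verify the hypothesis of Lemma 4 for $B'=\BF$ and any $c>\sigma$.

Put $A=\{M^r_Bg>\lambda\}$, $\delta=1/\sigma-1/c$ and $\eta=\delta/(c\sigma)$. Suppose that $R\in B(0)$, $\diam R<r$, $x=y+a$ with $a\in R$, and $\av g{y+R}>c\lambda$. Let $\mu$ be the probability measure on $R$ with density proportional to $g(y+\cdot)$, and let $P=\{t:\mu(t+R)>1/c\}$. Then $y+P\subset A$, and $|P|\ge\delta|R|$ by Lemma 3. Since
$$
\int|P\cap(w-R)|\,d\mu(w)=\int_P\mu(t+R)\,dt\ge\delta|R|/c,
$$
there is $w\in R$ for which $G=R\cap(w-P)$ has measure at least $\delta|R|/c$.

Let $\rho=\mu_R*\mu_{-R}$. The function $\mu_R*\chi_G$ has integral $|G|$ and vanishes outside $R+R$. Two applications of the Cauchy--Schwarz inequality give
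\begin{align*}
\int_G\rho*\chi_G&=\|\mu_R*\chi_G\|_2^2\ge\frac{|G|^2}{|R+R|}\ge\eta|G|,\\
\int_G\rho*\rho*\chi_G&=\|\rho*\chi_G\|_2^2\ge\eta^2|G|.
\end{align*}
Hence $(\rho*\rho)(z-G)\ge\eta^2$ for some $z\in G$. From $y+w-G\subset A$ we get $z-G+(w-a-z)\subset A-x$. The translate of $\rho*\rho$ by $w-a-z$ is
$$
\nu=\mu_{R-a}*\mu_{R-z}*\mu_{-(R-w)}*\mu_{-R},
$$
so $\nu(A-x)\ge\eta^2$.

The sets $R-a$, $R-z$, $R-w$ and $R$ all belong to $\BF(0)$. By (a) and Lemma 1, the measures $\nu$ of this form make up a density system. Thus for a.e.\ $x\notin A$ the inequality $\nu(A-x)\ge\eta^2$ is impossible once $\diam R$ is small. This proves that $\overline D_{\BF}(\int g,x)\le c\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem 6]
For an odd prime $p$ let
$$
S_p=\{2pk+(k^2\bmod p):0\le k<p\}.
$$
Erd\H os and Tur\'an [15] showed that a non-zero integer has at most one representation as a difference of two elements of $S_p$. The set $E_p=S_p+[0,1]\subset[0,2p^2]$ has measure $p$, and for $|t|\ge1$,
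\begin{equation}\label{sidon}
|E_p\cap(E_p+t)|\le\sum_{k\in\bZ}(1-|k-t|)_+=1.
\end{equation}
Hence the body $K=E_p\times[0,1]^{n-1}$ satisfies $\mu_K(t+K)\le1/p$ for $t\notin[-1,1]^n$. Taking primes $p_m>2^n4^m$, we obtain $(2/p_m,4^{-m})$-rigid bodies $K_m$. Lemma 6 gives a basis $B$ which realizes every pair $u\le v$.

At step $m$ of that construction we may take $\Lambda\ge2p_m^2$, and we may take $d_m$ smaller than the first diagonal entries of all matrices used earlier. Then the sets of $B(0)$ can be listed as $P_j\times I_j$, where $I_j$ is an $(n-1)$-dimensional interval and
$$
P_j=\lambda_jE_{q_j},\qquad q_j\text{ is prime},\qquad \diam P_{j+1}\le\lambda_j.
$$
We claim that the maximal operator $M_0$ on $\bR$, taken over all translates of the $P_j$ which contain the given point, is bounded on $L^2(\bR)$. Let $M$ be the uncentred Hardy--Littlewood operator on $\bR$. The operator $M_{\BF}$ is dominated by the composition of $M_0$ in the first variable with $M$ in each of the others. So the claim implies that $M_{\BF}$ is bounded on $L^2(\bR^n)$, and hence that $\BF$ is a density basis.

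We prove the claim by the standard $TT^*$ method. Let $P(x)=t(x)+P_{j(x)}$ contain $x$, where $t$ and $j$ are measurable and $j$ is bounded. Put $Tg(x)=\av g{P(x)}$. This operator is dominated by a multiple of $M$, so it is bounded on $L^2$. It suffices to estimate its norm by an absolute constant. The kernel of $TT^*$ is
$$
k(x,y)=\frac{|P(x)\cap P(y)|}{|P(x)|\,|P(y)|}.
$$
By symmetry we consider only $j(y)\ge j(x)=j$. Let $P'(x)$ be the closed $\lambda_j$-neighbourhood of $P(x)$.

If $j(y)>j$, or if $j(y)=j$ and $|t(x)-t(y)|<\lambda_j$, then
$$
k(x,y)\le\chi_{P'(x)}(y)/|P(x)|.
$$
For $g\ge0$ we have $\int_{P'(x)}g\le3\int_{P(x)}Mg$, as is seen by tripling each of the intervals of length $\lambda_j$ which compose $P(x)$.

In the remaining case, \eqref{sidon} gives $k(x,y)\le1/(q_j^2\lambda_j)$, and $k(x,y)=0$ unless $|x-y|\le4q_j^2\lambda_j$. Altogether, for $0\le g\in L^2(\bR)$,
\begin{align*}
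\|T^*g\|_2^2&\le2\int\big(3\,T(Mg)+8\,Mg\big)g\\
&\le6\|Mg\|_2\|T^*g\|_2+16\|Mg\|_2\|g\|_2.
\end{align*}
Since $M$ is bounded on $L^2$, the claim follows.
\end{proof}

\medskip

\textbf{7. Some applications.} In [2], Theorem A was used to remove the Busemann--Feller hypothesis from the two results below. Theorem 1 also relaxes their convexity hypothesis. Let $B$ be a homothety invariant $C$-almost convex density basis. Then $\widehat B$ is a homothety invariant convex density basis which coincides with its Busemann--Feller extension.

\smallskip

\textbf{I.} For such a basis it is proved in [4] that $\Delta_{\widehat B}f\in\{0,\infty\}$ a.e.\ for every non-negative $f\in L(\bR^n)$. Since $2^{-n}\Delta_{\widehat B}f\le\Delta_Bf\le C\Delta_{\widehat B}f$ a.e., the same holds for $\Delta_Bf$. In the terminology of [2], $B$ has the weak Besicovitch property.

\smallskip

\textbf{II.} By the theorem of Hagelstein and Stokolos [16], $\widehat B$ differentiates the integrals of all functions in $L^p(\bR^n)\cap L(\bR^n)$ when $p$ is large enough. Applying Theorem 1 to positive and negative parts, we obtain the same conclusion for $B$.

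\end{document}
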